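\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\Mod}{\textnormal{Mod-}}
\newcommand{\fp}{\textnormal{mod-}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Fullness of interpretation functors on pure-injective modules via reduced powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mcal{C}$ be the definable subcategory generated by a covariantly finite subcategory $\mcal{X}$ of $\fp R$. Gregory proved that an interpretation functor on $\mcal{C}$ is full on pure-injective modules as soon as it is full on $\mcal{X}$ and takes finitely presented values there. We give a short proof of this theorem. A homomorphism is first lifted to a reduced power of the pure-injective target, and the lift is then composed with a retraction of the diagonal embedding. The argument needs no pp formulae, no presentation of the functor and no compactness theorem.
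\end{abstract}

\maketitle

\section{Introduction}

An additive functor between definable subcategories of module categories is an interpretation functor exactly when it preserves products and direct limits. Those which are full on pure-injective modules are especially useful. By a theorem of Prest, \cite[3.19]{Intmodinmod}, such a functor identifies the part of the Ziegler spectrum of its domain lying outside its kernel with a closed subset of the Ziegler spectrum of its codomain.

The functors which arise in representation theory are usually only known to be full on finitely presented modules. The following theorem of Gregory, \cite[2.4]{Gregory}, closes this gap, and our purpose is to give a simpler proof of it (see \ref{main}). We write $\Mod R$ for the category of right $R$-modules and $\fp R$ for its subcategory of finitely presented modules.

\begin{theorem*}[Gregory]
For rings $R$ and $S$, let $I:\mcal{C}\rightarrow\mcal{D}$ be an interpretation functor, where $\mcal{D}\subseteq\Mod S$ is definable and $\mcal{C}\subseteq\Mod R$ is the definable subcategory generated by a covariantly finite subcategory $\mcal{X}\subseteq\fp R$. Assume that $I|_{\mcal{X}}$ is full and that $I\mcal{X}\subseteq\fp S$. Then $I$ is full on the pure-injective modules of $\mcal{C}$.
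\end{theorem*}

In \cite{Gregory} this is applied to torsion-free modules over orders, and an earlier special case due to Puninski and Toffalori is discussed. The only proof we know of is the one given there. To lift a map $g:IM\rightarrow IN$ with $N$ pure-injective, Gregory writes $M$ as a direct limit of modules $L_j\in\mcal{X}$ and lifts $g$ on each $L_j$ separately. The difficulty is that these lifts need not be compatible. She overcomes it by presenting $I$ as the cokernel of a map of representable functors, \cite[2.10]{Gregory}, and describing the homomorphisms killed by $I$ with pp formulae, \cite[2.9]{Gregory}. This turns compatibility into a system of pp conditions in infinitely many variables, which she shows to be finitely solvable and then solves by algebraic compactness, \cite[2.1]{Gregory}.

We keep her first step, the easy lemma \cite[2.8]{Gregory}, which is reproved as \ref{local}. Everything after it is replaced by one observation. \emph{Any} choice of lifts, compatible or not, defines a homomorphism $u:M\rightarrow P$ into a reduced power $P$ of $N$, and
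\[Iu=I\Delta\circ g,\]
where $\Delta:N\rightarrow P$ is the diagonal. Since $\Delta$ is pure it has a retraction $r$, and then $I(ru)=g$.

The constructions involved are classical. A retraction of $\Delta$ is a generalised limit in the spirit of {\L}o\'s, \cite{Los}; see also \cite[Chapter 7]{JL}. The map $u$ is modelled on the standard embedding of a direct limit in a reduced product of its terms, see \cite[\S 3.3]{PSL}. Diagonal embeddings in ultrapowers were used by Prest to study interpretation functors through their values on pure-injectives, see \cite[\S 3]{AbDef}. Our contribution is to notice that these constructions give Gregory's theorem directly.

The two background results we quote, \ref{covfin} and \ref{interp}, are standard and also underlie the original proof. Our general reference for purity is \cite{PSL}.

\section{Lifting homomorphisms into pure-injectives}

\noindent
An embedding $A\rightarrow B$ of right $R$-modules is \textbf{pure} if $A\otimes_RK\rightarrow B\otimes_RK$ is injective for every left $R$-module $K$. A direct limit of split embeddings is pure, because tensor products commute with direct limits and a direct limit of injective maps is injective. A module $N$ is \textbf{pure-injective} if every pure embedding with domain $N$ has a retraction.

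We call a full subcategory of $\Mod R$ \textbf{definable} when products, direct limits and pure submodules of its members again belong to it. Let $\mcal{X}$ be a full subcategory of $\fp R$, closed under isomorphisms, finite direct sums and direct summands. It is \textbf{covariantly finite} if each $A\in\fp R$ has a map to a module in $\mcal{X}$ through which every map from $A$ to a module in $\mcal{X}$ factors. We need this notion only through the following result.

\begin{theorem}\cite[\S 4]{CB}\cite[3.4.37]{PSL}\label{covfin}
If $\mcal{X}\subseteq\fp R$ is covariantly finite then the direct limits of modules in $\mcal{X}$ form a definable subcategory of $\Mod R$. Hence every module in the definable subcategory generated by $\mcal{X}$ is such a direct limit.
\end{theorem}

An \textbf{interpretation functor} between definable subcategories is, up to isomorphism, a functor $M\mapsto\varphi(M)/\psi(M)$ given by a pair of pp formulae, with the action of each scalar also given by a pp formula. All we need is the next statement. It holds because solution sets of pp formulae commute with products and direct limits, and it is the easy half of the characterisation due to Krause and Prest.

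\begin{theorem}\cite[7.2]{Krause}\cite[25.3]{DefAddCats}\label{interp}
Interpretation functors preserve products and direct limits.
\end{theorem}

As in \cite{Gregory}, the proof only requires the target of the homomorphism to be pure-injective, so we state the theorem in that form.

\begin{theorem}\label{main}
Let $\mcal{C}\subseteq\Mod R$ be the definable subcategory generated by a covariantly finite subcategory $\mcal{X}\subseteq\fp R$, and let $\mcal{D}\subseteq\Mod S$ be definable. Let $I:\mcal{C}\rightarrow\mcal{D}$ be an interpretation functor such that $I|_{\mcal{X}}$ is full and $I\mcal{X}\subseteq\fp S$. If $M,N\in\mcal{C}$ and $N$ is pure-injective then every homomorphism $g:IM\rightarrow IN$ equals $Ih$ for some $h:M\rightarrow N$.
\end{theorem}

We first comment on the two finiteness assumptions. The one on the side of $R$ can be relaxed.

\begin{remark}
The proof below never uses that the modules in $\mcal{X}$ are finitely presented. So \ref{main} holds for any definable subcategory $\mcal{C}$ and any full subcategory $\mcal{X}\subseteq\mcal{C}$ such that every module in $\mcal{C}$ is a direct limit of modules in $\mcal{X}$.
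\end{remark}

The assumption $I\mcal{X}\subseteq\fp S$, on the other hand, cannot be omitted.

\begin{example}
Let $R=\Z_p$ be the ring of $p$-adic integers, $\mcal{X}=\fp R$ and $I:\Mod R\rightarrow\Mod\Z$ the forgetful functor. Let $f:L\rightarrow L'$ be an additive map with $L,L'\in\mcal{X}$. Each $a\in R$ is congruent to an integer modulo every power of $p$, so $f(xa)-f(x)a\in\bigcap_nL'p^n=0$ for all $x\in L$. Thus $I$ is full on $\mcal{X}$. The $R$-module $\Q_p$ is injective, hence pure-injective. It has a non-zero $\Q$-linear endomorphism which kills $1$, and such a map is not $R$-linear.
\end{example}

\begin{lemma}\label{local}
In the setting of \ref{main}, let $L\in\mcal{X}$ and $N\in\mcal{C}$. Every homomorphism $\gamma:IL\rightarrow IN$ is the image under $I$ of a homomorphism $L\rightarrow N$.
\end{lemma}
\begin{proof}
By \ref{covfin}, $N=\varinjlim N_t$ with $N_t\in\mcal{X}$ and canonical maps $e_t:N_t\rightarrow N$. Since $IN=\varinjlim IN_t$ and $IL$ is finitely presented, $\gamma=Ie_t\circ\beta$ for some $t$ and some $\beta:IL\rightarrow IN_t$. Fullness on $\mcal{X}$ gives $\beta=I\alpha$ for some $\alpha:L\rightarrow N_t$. So $\gamma=I(e_t\alpha)$.
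\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By \ref{covfin}, $M=\varinjlim_{j\in J}L_j$ with $J$ directed and $L_j\in\mcal{X}$. Write $\sigma_{jk}:L_j\rightarrow L_k$ for the transition maps and $f_j:L_j\rightarrow M$ for the canonical maps. Using \ref{local}, choose for each $k\in J$ any $h_k:L_k\rightarrow N$ with $Ih_k=g\circ If_k$.

For $j\in J$, let $P_j:=\prod_{k\geq j}N$, let $\Delta_j:N\rightarrow P_j$ be the diagonal and let
\[u_j:=(h_k\sigma_{jk})_{k\geq j}:L_j\rightarrow P_j.\]
Since $I$ preserves products, $IP_j=\prod_{k\geq j}IN$. Every component of $Iu_j$ is the same map, because $I(h_k\sigma_{jk})=g\circ I(f_k\sigma_{jk})=g\circ If_j$. Therefore
\begin{equation}\label{key}
Iu_j=I\Delta_j\circ g\circ If_j.
\end{equation}

The projections $p_{jl}:P_j\rightarrow P_l$ for $j\leq l$ form a directed system. Let $P$ be its direct limit, a reduced power of $N$ which lies in $\mcal{C}$, and let $p_j:P_j\rightarrow P$ be the canonical maps. Comparing components gives $p_{jl}\Delta_j=\Delta_l$ and $p_{jl}u_j=u_l\sigma_{jl}$. So there are maps $\Delta:N\rightarrow P$ and $u:M\rightarrow P$ with $\Delta=p_j\Delta_j$ and $uf_j=p_ju_j$ for all $j$.

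Each $\Delta_j$ is split by a coordinate projection, so their direct limit $\Delta$ is a pure embedding. As $N$ is pure-injective, there is $r:P\rightarrow N$ with $r\Delta=1_N$. Put $h:=ru$. By \eqref{key}, for all $j\in J$,
\[Ih\circ If_j=I(rp_j)\circ Iu_j=I(rp_j\Delta_j)\circ g\circ If_j=g\circ If_j.\]
Since $IM=\varinjlim IL_j$ with canonical maps $If_j$, we conclude that $Ih=g$.
\end{proof}

\begin{thebibliography}{Gre24}

\bibitem[CB94]{CB}
W.~Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra \textbf{22} (1994), 1641--1674.

\bibitem[Gre24]{Gregory}
L.~Gregory, \emph{Interpretation functors which are full on pure-injective modules with applications to $R$-torsion-free modules over $R$-orders}, arXiv:2412.13396 (2024).

\bibitem[JL89]{JL}
C.~U. Jensen and H.~Lenzing, \emph{Model-theoretic algebra with particular emphasis on fields, rings, modules}, Gordon and Breach, New York, 1989.

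\bibitem[Kra98]{Krause}
H.~Krause, \emph{Exactly definable categories}, J. Algebra \textbf{201} (1998), 456--492.

\bibitem[{\L}o\'s59]{Los}
J.~{\L}o\'s, \emph{Generalized limits in algebraically compact groups}, Bull. Acad. Polon. Sci. \textbf{7} (1959), 19--21.

\bibitem[Pre97]{Intmodinmod}
M.~Prest, \emph{Interpreting modules in modules}, Ann. Pure Appl. Logic \textbf{88} (1997), 193--215.

\bibitem[Pre09]{PSL}
M.~Prest, \emph{Purity, spectra and localisation}, Encyclopedia of Mathematics and its Applications 121, Cambridge University Press, 2009.

\bibitem[Pre11]{DefAddCats}
M.~Prest, \emph{Definable additive categories: purity and model theory}, Mem. Amer. Math. Soc. \textbf{210} (2011), no.~987.

\bibitem[Pre12]{AbDef}
M.~Prest, \emph{Abelian categories and definable additive categories}, arXiv:1202.0426 (2012).

\end{thebibliography}
\end{document}
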